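\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
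\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Operators with the same almost-invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ and $S$ be bounded operators on an infinite-dimensional complex Banach space, and suppose that every subspace which is almost-invariant for $T$ is also almost-invariant for $S$. We prove that there are polynomials $p$ and $q\ne 0$ such that $q(T)S-p(T)$ and $Sq(T)-p(T)$ have finite rank. When $T$ has no eigenvalue of infinite multiplicity we find all such $S$, and we deduce that the almost-invariant subspaces of $T$ determine it up to a M\"obius transformation and a finite-rank perturbation. As an application, we classify all almost reductive operators on a separable Hilbert space, with no assumption of normality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $\cX$ is an infinite-dimensional complex Banach space, $\cH$ is an infinite-dimensional separable complex Hilbert space, and subspaces are closed. We write $\cB(\cX)$ for the algebra of bounded operators on $\cX$ and $\cF(\cX)$ for the ideal of finite-rank operators. The notation $S\equiv T$ means that $S-T$ has finite rank.

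The \textbf{defect} of a subspace $\cM$ for $T\in\cB(\cX)$ is
\[
d(T,\cM):=\dim\,(\cM+T\cM)/\cM ,
\]
and $\cM$ is \textbf{almost-invariant} for $T$ if this number is finite. If $P$ is the orthogonal projection onto a subspace $\cM$ of $\cH$, then
\[
d(T,\cM)=\rank\,(I-P)TP \qquad\text{and}\qquad d(T^*,\cM)=\rank PT(I-P)
\]
are the ranks of the two off-diagonal corners of $T$.

The notion is due to Androulakis, Popov, Tcaciuc and Troitsky~\cite{APTT}. It has content only for \textbf{half-spaces}, that is, subspaces of infinite dimension and codimension. The central result of the subject is an existence theorem, proved by Popov and Tcaciuc for reflexive spaces and by Tcaciuc in general (see \cite{Mul,Tca2} for refinements).

\begin{thm}\label{thm:exist} \cite{PT,Tca}
Every $T\in\cB(\cX)$ has a half-space of defect at most one.
\end{thm}

\subsection{}
In this paper we ask how much of $T$ can be recovered from its almost-invariant subspaces. Let
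\[
\cA(T):=\{S\in\cB(\cX): d(S,\cM)<\infty \text{ whenever } d(T,\cM)<\infty\}.
\]
This is an algebra containing $I$, $T$ and $\cF(\cX)$. It is the counterpart of $\operatorname{Alg}\operatorname{Lat}T$, which may bear very little relation to $T$: for an operator without non-trivial invariant subspaces, $\operatorname{Alg}\operatorname{Lat}T$ is all of $\cB(\cX)$.

Our main result (Theorem~\ref{thm:main}) shows that almost-invariant subspaces are always plentiful enough to rule out such behaviour. For every $T\in\cB(\cX)$ and every $S\in\cA(T)$, there are polynomials $p$ and $q\neq0$ with
\[
q(T)S\equiv p(T)\equiv Sq(T),
\]
and one can take $q=1$ if $T$ is algebraic.

If $T$ or its adjoint has no eigenvalue of infinite multiplicity, we determine $\cA(T)$ exactly. Modulo $\cF(\cX)$, it consists of the rational functions of $T$ whose poles avoid the essential spectrum and certain of its holes (Theorem~\ref{thm:rational}). Any operator with the same almost-invariant subspaces as $T$ is then a M\"obius transform of $T$ modulo $\cF(\cX)$ (Corollary~\ref{cor:mobius}). Some hypothesis on multiplicity is needed here, since in general an element of $\cA(T)$ need not even commute with $T$ modulo $\cF(\cX)$ (Proposition~\ref{prop:example}).

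\subsection{}
The problem which led to these results comes from the work of Marcoux, Radjavi and Zhang~\cite{MRZ} on the corners of normal operators. Recall that $T\in\cB(\cH)$ is \textbf{orthogonally reductive} if each of its invariant subspaces is invariant for $T^*$. By a theorem of Dyer, Pedersen and Porcelli~\cite{DPP}, the assertion that all such operators are normal is equivalent to a positive solution of the invariant subspace problem. In~\cite[Definition~4.2]{MRZ}, $T$ is called \textbf{almost reductive} if $PT(I-P)$ has finite rank whenever $(I-P)TP$ does. In our notation, this says that $T^*\in\cA(T)$.

Theorem~\ref{thm:reductive} classifies these operators completely. They are the finite-rank perturbations of the operators
\[
N\oplus(\alpha A+\beta I),
\]
where $N$ is normal with finite spectrum, and $A$ is either selfadjoint, or a Fredholm isometry or co-isometry which has no bilateral shift of infinite multiplicity as a direct summand. As a special case, Question~4.4 of~\cite{MRZ}, which asks whether compact normal operators are almost reductive, has a negative answer.

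\subsection{}
The closest earlier result of which we are aware is the case $T=0$: an operator for which every subspace is almost-invariant is a scalar plus a finite-rank operator. Marcoux, Popov and Radjavi~\cite{MPR} derived this in Hilbert space from a theorem on maximal abelian selfadjoint algebras, and it was extended to Banach spaces in~\cite{AFM}. Livshits, MacDonald, Marcoux and Radjavi~\cite{LMMR} showed that an operator whose two corners always have \emph{equal} rank is normal, with spectrum on a line or a circle. With compact operators in place of finite-rank ones, the analogue of our main result is Voiculescu's reflexivity theorem for the Calkin algebra~\cite{Voi}. The appearance of rational functions recalls Kronecker's theorem on Hankel operators of finite rank.

We do not use Theorem~\ref{thm:exist}. The constructions in \cite{APTT,PT,Tca} are based on resolvent vectors $(\lambda I-T)^{-1}e$. Our subspaces are spanned by a backward orbit of a rank-one perturbation, which is built together with the functionals that annihilate it.

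\section{The Banach space setting}

\subsection{}\label{sec:facts}
We write $T^t$ for the Banach space adjoint of $T$, and $e\otimes\varphi$ for the operator $x\mapsto\varphi(x)e$. We shall use the following elementary facts.
\begin{enumerate}
\item[(a)] Both $d(S+T,\cM)$ and $d(ST,\cM)$ are at most $d(S,\cM)+d(T,\cM)$.
\item[(b)] We have $d(S,\cM)\le k$ if and only if $\det[g_j(Sx_i)]_{i,j=1}^{k+1}=0$ for all $x_i\in\cM$ and all $g_j\in\cX^*$ vanishing on $\cM$. In particular, $\{S: d(S,\cM)\le k\}$ is closed in the weak operator topology.
\item[(c)] If $d(T,\cM)=k<\infty$, then $\cM$ is invariant for $T-F$ for some $F$ of rank $k$~\cite{APTT}. Indeed, write $\cM+T\cM=\cM\oplus\cE$, and extend the $\cE$-component of $T|_{\cM}$ to $\cX$ by the Hahn--Banach theorem.
\item[(d)] If $p(T)\equiv0$ for a polynomial $p\ne0$, then $T$ is algebraic, because finite-rank operators are algebraic.
\end{enumerate}

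Our first lemma is a form of Amitsur's lemma on locally linearly dependent operators \cite{Ami,BS}. We include the short proof.

\begin{lem}\label{lem:amitsur}
Let $\cY$ and $\cZ$ be complex Banach spaces.
\begin{enumerate}
\item[(a)] Let $\cL$ be a finite-dimensional space of operators from $\cY$ to $\cZ$, and let $y\in\cY$ maximise $\dim\cL y$. Then every $L\in\cL$ with $Ly=0$ has finite rank.
\item[(b)] Let $L_1,L_2,\ldots$ be bounded operators from $\cY$ to $\cZ$, no non-trivial linear combination of which has finite rank. Then the vectors $y$ for which $L_1y,L_2y,\ldots$ are linearly independent are dense in $\cY$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Choose $K_1,\ldots,K_s\in\cL$ so that $K_1y,\ldots,K_sy$ is a basis of $\cL y$. If $Lx\notin\cL y$ for some $x$, then for small $t\ne0$ the vectors
\[
K_1(y+tx),\ \ldots,\ K_s(y+tx),\ t^{-1}L(y+tx)=Lx
\]
are linearly independent, contrary to the choice of $y$. Thus $\ran L\subseteq\cL y$.

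(b) The set $U_n$ of vectors $y$ for which $L_1y,\ldots,L_ny$ are independent is open, and it is non-empty by (a). Take $y\in U_n$ and functionals $g_j$ with $g_j(L_iy)=\delta_{ij}$. For any $x$, the determinant $\det[g_j(L_i(x+ty))]$ is a monic polynomial in $t$, so $x+ty\in U_n$ for all small $t\ne0$. Hence $U_n$ is dense, and Baire's theorem applies.
\end{pf}

For algebraic operators, the invariant subspaces already suffice.

\begin{prop}\label{prop:algebraic}
Let $T\in\cB(\cX)$ be algebraic, and suppose that every invariant subspace of $T$ is almost-invariant for $S\in\cB(\cX)$. Then $S\equiv p(T)$ for some polynomial $p$.
\end{prop}

\begin{pf}
Let $\cP$ be the finite-dimensional algebra of polynomials in $T$, let $\cL=\cP+\bbC S$, and suppose that $S\notin\cP+\cF(\cX)$. We construct $x_n\in\cX$ and $g_n\in\cX^*$ such that $g_m(\cP x_n)=\{0\}$ and $g_m(Sx_n)=\delta_{mn}$ for all $m,n$.

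Having chosen the terms with index less than $n$, put
\[
\cY=\{x: g_m(Lx)=0 \text{ for all } m<n,\ L\in\cL\},\qquad \cE=\sum_{m<n}\cL x_m .
\]
Then $\cY$ has finite codimension and $\cE$ has finite dimension. Regard the elements of $\cL$ as maps from $\cY$ to $\cX/\cE$, and choose $x_n\in\cY$ as in Lemma~\ref{lem:amitsur}(a). None of the maps $S-p(T)$ has finite rank, so $Sx_n\notin\cP x_n+\cE$. Let $g_n$ vanish on $\cP x_n+\cE$ and satisfy $g_n(Sx_n)=1$.

The closed span $\cM$ of the spaces $\cP x_n$ is invariant for $T$ and is annihilated by every $g_m$. Hence $d(S,\cM)=\infty$, a contradiction.
\end{pf}

\subsection{}
The next lemma contains the main construction. We shall need it both in $\cX$ and in $\cX^*$, and in the second case the functionals must come from $\cX$. We therefore fix a closed subspace $\Gamma\subseteq\cX^*$ which is \textbf{norming}, in the sense that
\[
\|x\|=\sup\{|g(x)|: g\in\Gamma,\ \|g\|\le1\}\qquad (x\in\cX).
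\]
Since $\Gamma$ separates points, the values of an element of $\Gamma$ may be prescribed arbitrarily on any finite linearly independent set.

\begin{lem}\label{lem:orbit}
Let $\cY$ be an infinite-dimensional subspace of $\cX$, let $A\in\cB(\cY)$ and let $S\in\cB(\cX)$. Suppose that
\begin{enumerate}
\item[(i)] $A$ has dense range in $\cY$;
\item[(ii)] $A$ is not bounded below on any subspace of finite codimension in $\cY$;
\item[(iii)] the set $G$ of those $y\in\cY$ for which all the vectors $A^iy$, $SA^jy$ $(i,j\ge0)$ are linearly independent is dense in $\cY$.
\end{enumerate}
Then there exist $x_1,x_2,\ldots\in\cY$ and $g_1,g_2,\ldots\in\Gamma$ such that, for all $i,j,n\ge1$,
\[
Ax_{i+1}=x_i,\qquad g_j(x_i)=0,\qquad \Delta_n:=\det[g_j(Sx_i)]_{i,j=1}^n\ne0 .
\]
\end{lem}

\begin{pf}
Call $(x_1,\ldots,x_n;g_1,\ldots,g_n)\in\cY^n\times\Gamma^n$ an \emph{$n$-system} if $Ax_{i+1}=x_i$ for $i<n$, $g_j(x_i)=0$ for $i,j\le n$, and $\Delta_n\neq0$. The last condition makes $x_1,\ldots,x_n$ linearly independent. A $1$-system exists by (iii).

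We claim that, given an $n$-system and $\eps>0$, there is an $(n+1)$-system $(x_i';g_j')$ with $\|x_i'-x_i\|<\eps$ and $\|g_i'-g_i\|<\eps$ for $i\le n$. We may assume $\eps$ so small that these inequalities force $\det[g_j'(Sx_i')]_{i,j=1}^n\ne0$.

\smallskip
\noindent\textsc{Step One}: extending the orbit.

For $y\in G$, put $y_i=A^{n+1-i}y$ for $1\le i\le n+1$, so that $y_{n+1}=y$. By (i) and (iii), we can make $Ay$ as close to $x_n$ as we please, and hence $y_i$ close to $x_i$ for all $i\le n$. Fix $a_1,\ldots,a_n\in\Gamma$ with $a_l(x_i)=\delta_{li}$. As $Ay\to x_n$, the matrix $[a_l(y_i)]_{i,l\le n}$ tends to the identity and $[g_j(y_i)]_{i,j\le n}$ tends to zero. We can therefore make $g_j$ vanish on $y_1,\ldots,y_n$ by subtracting a small combination of the $a_l$. In this way we find $y\in G$ and $h_1,\ldots,h_n\in\Gamma$ with
\[
\|y_i-x_i\|<\eps/2,\qquad \|h_j-g_j\|<\eps/2,\qquad h_j(y_i)=0\qquad(i,j\le n).
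\]
These are now fixed. Since $y\in G$, there are also $h_{n+1},b_1,\ldots,b_n\in\Gamma$ with
\[
h_{n+1}(y_i)=0,\qquad h_{n+1}(Sy_i)=\delta_{i,n+1},\qquad b_l(y_i)=\delta_{li}\qquad(i\le n+1).
\]

\smallskip
\noindent\textsc{Step Two}: annihilating the new vector.

The numbers $h_j(y)$ may be large. To remove them by a small change in $h_j$, we make the last vector very long while hardly moving the others. Let $\cY_0$ consist of all $v\in\cY$ such that
\[
h_j(A^mv)=b_l(A^mv)=h_{n+1}(SA^mv)=0\qquad(j\le n+1,\ l\le n,\ 0\le m\le n).
\]
This subspace has finite codimension. By (ii), we can let $v$ run through a sequence in $\cY_0$ along which $\|v\|\to\infty$ and $\|Av\|\to0$. Put
\[
x_i'=A^{n+1-i}(y+v)\qquad(1\le i\le n+1).
\]
Then $x_i'\to y_i$ for $i\le n$, while $\|x_{n+1}'\|\to\infty$. Each of the functionals $h_j$, $b_l$ and $h_{n+1}\circ S$ takes the same value at $x_i'$ as at $y_i$.

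Choose $f_0\in\Gamma$ with $f_0(x_{n+1}')=1$ and $\|f_0\|\le2/\|x_{n+1}'\|$, and set
\[
f=f_0-\sum_{l=1}^nf_0(x_l')\,b_l,\qquad g_j'=h_j-h_j(y)f\quad(j\le n+1).
\]
Then $f(x_i')=\delta_{i,n+1}$, and so $g_j'(x_i')=0$ for all $i,j\le n+1$. Moreover $\|f\|\to0$ along our sequence, so the required inequalities eventually hold. Finally, $g_{n+1}'=h_{n+1}$, whence $g_{n+1}'(Sx_i')=\delta_{i,n+1}$ and
\[
\det[g_j'(Sx_i')]_{i,j=1}^{n+1}=\det[g_j'(Sx_i')]_{i,j=1}^{n}\ne0 .
\]
This proves the claim.

\smallskip
\noindent\textsc{Step Three}: passing to the limit.

Apply the claim repeatedly. Once the $n$-system has been chosen, pick $\eta_n\in(0,1)$ such that its determinant $\Delta_n$ remains non-zero when each vector and functional is moved by at most $\eta_n$. Construct the next system with $\eps=2^{-n}\min(\eta_1,\ldots,\eta_n)$. For each $i$, the $i$-th vectors and the $i$-th functionals then converge in norm. For $i\le n$, the limits lie within $\eta_n$ of the corresponding terms of the $n$-system, so they have all the required properties.
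\end{pf}

Conditions (i) and (ii) can always be arranged, at the cost of one more dimension of defect.

\begin{prop}\label{prop:key}
Let $S,T\in\cB(\cX)$, and suppose that $Sq(T)-p(T)$ has infinite rank for every pair of polynomials $(p,q)\ne(0,0)$. Then there exist sequences $(x_i)$ in $\cX$ and $(g_j)$ in $\Gamma$, and a subspace $\cE$ of dimension at most two, such that for all $i,j,n\ge 1$,
\[
Tx_i\in\spn\{x_l:l\ge1\}+\cE,\qquad g_j(x_i)=0,\qquad\det[g_j(Sx_i)]_{i,j=1}^n\ne0 .
\]
\end{prop}

\begin{pf}
By Lemma~\ref{lem:amitsur}(b), there is a vector $e$ for which all the vectors $T^ie$, $ST^je$ $(i,j\ge0)$ are linearly independent. Let $\cY$ be the closed span of $\{T^ie:i\ge0\}$. Choose $\lambda$ in the boundary of the essential spectrum of $T|_{\cY}$, and put $B=T|_{\cY}-\lambda I$. By the stability of the index, $B$ is not semi-Fredholm. Hence it is not bounded below on any subspace of finite codimension in $\cY$.

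In particular, $B^t$ is not surjective. Choose $\varphi\in\cY^*\setminus\ran B^t$ and set
\[
A=B+e\otimes\varphi\in\cB(\cY).
\]
We verify the hypotheses of Lemma~\ref{lem:orbit}.

If $g\in\cY^*$ vanishes on $\ran A$, then $B^tg=-g(e)\varphi$. By the choice of $\varphi$, this gives $g(e)=0$ and $B^tg=0$. Thus $g(B^ie)=0$ for all $i\ge0$, and $g=0$. This proves (i). Condition (ii) holds because $A$ agrees with $B$ on $\ker\varphi$.

If $(p,q)\ne(0,0)$, then by the choice of $e$ the map $Sq(B)-p(B):\cY\to\cX$ is injective on $\spn\{T^ie:i\ge0\}$. It therefore has infinite rank, and so does its finite-rank perturbation $Sq(A)-p(A)$. Now (iii) follows from Lemma~\ref{lem:amitsur}(b).

Let $(x_i)$ and $(g_j)$ be given by Lemma~\ref{lem:orbit}. Since $Tx_i=Ax_i+\lambda x_i-\varphi(x_i)e$, we may take $\cE=\spn\{Ax_1,e\}$.
\end{pf}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
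Let $S,T\in\cB(\cX)$, and suppose that every subspace $\cM$ with $d(T,\cM)\le2$ is almost-invariant for $S$. Then there exist polynomials $p$ and $q\ne0$ such that
\[
q(T)S\equiv p(T)\equiv Sq(T).
\]
If $T$ is algebraic, we may take $q=1$.
\end{thm}

\begin{pf}
By Proposition~\ref{prop:algebraic}, we may assume that $T$ is not algebraic. Then $p(T)$ has infinite rank for every $p\ne0$.

Suppose that there is no relation $Sq(T)\equiv p(T)$ with $q\ne0$. Apply Proposition~\ref{prop:key} with $\Gamma=\cX^*$, and let $\cM$ be the closed span of the $x_i$. Since $\cM+\cE$ is closed, it contains $T\cM$, so $d(T,\cM)\le2$. The $g_j$ vanish on $\cM$, so $d(S,\cM)=\infty$ by \ref{sec:facts}(b). This is a contradiction.

Suppose next that there is no relation $q(T)S\equiv p(T)$ with $q\ne0$. Apply Proposition~\ref{prop:key} to $S^t$ and $T^t$ on $\cX^*$, taking for $\Gamma$ the canonical image of $\cX$ in $\cX^{**}$. We obtain $\xi_i\in\cX^*$, $u_j\in\cX$ and $\cE\subseteq\cX^*$ with $\dim\cE\le2$, such that
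\[
T^t\xi_i\in\spn\{\xi_l:l\ge1\}+\cE,\qquad\xi_i(u_j)=0,\qquad\det[\xi_i(Su_j)]_{i,j=1}^n\ne0 .
\]
Let $\cM=\bigcap_i\ker\xi_i$. If $x\in\cM$ is annihilated by $\cE$, then $Tx\in\cM$; hence $d(T,\cM)\le2$. As the $u_j$ lie in $\cM$, we again have $d(S,\cM)=\infty$, a contradiction.

Thus $Sq_1(T)\equiv p_1(T)$ and $q_2(T)S\equiv p_2(T)$, with $q_1,q_2\ne0$. It follows that $(p_1q_2)(T)\equiv q_2(T)Sq_1(T)\equiv(p_2q_1)(T)$, and we may take $q=q_1q_2$ and $p=p_1q_2$.
\end{pf}

\section{The finite-multiplicity case}

\subsection{}\label{sec:calculus}
Let $\dot T$ denote the image of $T$ in $\cB(\cX)/\cF(\cX)$. It is invertible exactly when $T$ is Fredholm. Hence $r(\dot T)$ is defined for every rational function $r$ with no poles in the essential spectrum $\sigma_e(T)$. The map $r\mapsto r(\dot T)$ is a homomorphism, and by \ref{sec:facts}(d) it is injective if $T$ is not algebraic.

Define $\Sigma(T)$ to be the union of $\sigma_e(T)$ and the set of those $\lambda\notin\sigma_e(T)$ for which some $T_1\equiv T$ has an invariant subspace $\cM$ with
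\[
\dim\,\cM/(T_1-\lambda I)\cM=\infty .
\]
For fixed $T_1$ and $\cM$, the operator $(T_1-\lambda I)|_{\cM}$ has closed range and finite-dimensional kernel whenever $\lambda\notin\sigma_e(T)$. Its index is constant on each component of $\bbC\setminus\sigma_e(T)$, and is zero for large $\lambda$. Thus $\Sigma(T)$ is the union of $\sigma_e(T)$ and some of the bounded components of its complement. In particular, $\Sigma(T)=\sigma_e(T)$ if $\sigma_e(T)$ does not separate the plane.

\begin{lem}\label{lem:cancel}
Let $S,T\in\cB(\cX)$, and let $p$ and $q\ne0$ be polynomials. Suppose that either
\begin{enumerate}
\item[(a)] $q(T)S\equiv p(T)$ and $\dim\ker q(T)<\infty$; or
\item[(b)] $Sq(T)\equiv p(T)$ and $\dim\ker q(T^t)<\infty$.
\end{enumerate}
Then $r=p/q$ has no poles in $\sigma_e(T)$, and $\dot S=r(\dot T)$.
\end{lem}

\begin{pf}
Write $p=wp_1$ and $q=wq_1$ with $p_1,q_1$ coprime, and assume (a). An operator with finite-dimensional kernel can be cancelled from the left of a congruence. Cancelling $w(T)$ gives $q_1(T)S\equiv p_1(T)$. Hence $q_1(T)\bigl(Sq_1(T)-p_1(T)\bigr)\equiv0$, and so $Sq_1(T)\equiv p_1(T)$ as well.

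Choose polynomials $u,v$ with $up_1+vq_1=1$. Modulo $\cF(\cX)$, the operator $Su(T)+v(T)$ is a right inverse of $q_1(T)$, and $u(T)S+v(T)$ is a left inverse. Thus $q_1(\dot T)$ is invertible, and the conclusion follows.

Case (b) is symmetric, because an operator whose range has closure of finite codimension can be cancelled from the right.
\end{pf}

\begin{thm}\label{thm:rational}
Let $T\in\cB(\cX)$, and suppose that at least one of $T$ and $T^t$ has no eigenvalue of infinite multiplicity. For $S\in\cB(\cX)$, the following are equivalent:
\begin{enumerate}
\item[(a)] every almost-invariant subspace of $T$ is almost-invariant for $S$;
\item[(b)] $\dot S=r(\dot T)$ for a rational function $r$ with no poles in $\Sigma(T)$.
\end{enumerate}
\end{thm}

\begin{pf}
Let $\lambda\notin\sigma_e(T)$, and let $G$ be an inverse of $T-\lambda I$ modulo $\cF(\cX)$. We claim that $G\in\cA(T)$ if and only if $\lambda\notin\Sigma(T)$.

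By \ref{sec:facts}(c), the almost-invariant subspaces of $T$ are the invariant subspaces $\cM$ of the operators $T_1\equiv T$. Fix such a pair, and put $B=T_1-\lambda I$. If $B\cM$ has finite codimension in $\cM$, then $d(G,\cM)<\infty$, because $GB\equiv I$. Conversely, if $d(G,\cM)<\infty$, then
\[
\{x\in\cM: Gx\in\cM \text{ and } BGx=x\}
\]
has finite codimension in $\cM$ and is contained in $B\cM$. This proves the claim.

Since $\cA(T)$ is an algebra containing $I$, $T$ and $\cF(\cX)$, the claim shows that (b) implies (a).

Assume (a). By Theorem~\ref{thm:main} and Lemma~\ref{lem:cancel}, $\dot S=r(\dot T)$, where $r$ has no poles in $\sigma_e(T)$. Write $r=p_1/q_1$ in lowest terms, with $up_1+vq_1=1$. Then $1/q_1=ur+v$. For each pole $\lambda\in\bbC$ of $r$, the function $1/(z-\lambda)$ is therefore a polynomial in $z$ and $r$. The corresponding operator $G$ lies in $\cA(T)$, and so $\lambda\notin\Sigma(T)$.
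\end{pf}

\begin{cor}\label{cor:mobius}
Let $T$ be as in Theorem~\ref{thm:rational}. If $S\in\cB(\cX)$ has the same almost-invariant subspaces as $T$, then $\dot S=r(\dot T)$ for a M\"obius transformation $r$.
\end{cor}

\begin{pf}
By Theorem~\ref{thm:rational}, $\dot S=r(\dot T)$ for some rational $r$. The hypothesis on multiplicity implies that $T$ is not algebraic. Since $T\in\cA(S)$, Proposition~\ref{prop:algebraic} shows that $S$ is not algebraic either, so $r$ is not constant.

Theorem~\ref{thm:main}, with the roles of $S$ and $T$ reversed, gives $q(S)T\equiv p(S)$ with $q\ne0$. By~\ref{sec:calculus}, $q(r(z))\,z=p(r(z))$. Thus $(p/q)\circ r$ is the identity, and $r$ has degree one.
\end{pf}

For normal operators, eigenvalues of infinite multiplicity do little harm.

\begin{cor}
Let $T\in\cB(\cH)$ be normal and let $S\in\cA(T)$. Then $S\equiv f(T)$, where $f$ is a bounded function on $\sigma(T)$ which agrees with a rational function outside a finite set.
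\end{cor}

\begin{pf}
Take $p$ and $q$ from Theorem~\ref{thm:main}, and write $T=T_0\oplus T_1$ relative to $\ker q(T)$ and its orthogonal complement. Since $q(T_1)$ is injective with dense range, the two congruences show that the off-diagonal corners of $S$ have finite rank. Thus $S\equiv S_0\oplus S_1$, and we may disregard a summand of finite dimension.

As $S_0\in\cA(T_0)$, Proposition~\ref{prop:algebraic} gives $S_0\equiv p_0(T_0)$ for a polynomial $p_0$. Lemma~\ref{lem:cancel} gives $\dot S_1=r(\dot T_1)$ with $r=p/q$. A pole of $r$ is neither in $\sigma_e(T_1)$ nor an eigenvalue of $T_1$, so it is not in $\sigma(T_1)$. Let $f=p_0$ on the zeros of $q$ and $f=r$ elsewhere.
\end{pf}

We next show that Theorem~\ref{thm:rational} can fail badly for general operators. The following observation will also be used in the last section.

\begin{lem}\label{lem:resolvent}
Let $T\in\cB(\cX)$. If $z$ lies in the unbounded component of $\bbC\setminus\sigma(T)$, then $d((zI-T)^{-1},\cM)\le d(T,\cM)$ for every subspace $\cM$.
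\end{lem}

\begin{pf}
Let $k=d(T,\cM)<\infty$, and choose $F$ as in \ref{sec:facts}(c). For large $z$, the operator $(zI-T+F)^{-1}$ leaves $\cM$ invariant, and it differs from $(zI-T)^{-1}$ by an operator of rank $k$. The determinants in \ref{sec:facts}(b) for $(zI-T)^{-1}$ therefore vanish for large $z$. Being analytic, they vanish on the whole component.
\end{pf}

The idea of placing a large space of operators in one corner of a singly generated algebra is taken from Wogen~\cite{Wog}.

\begin{prop}\label{prop:example}
There exist $T\in\cB(\cH)$ and $S\in\cA(T)$ such that $TS=0$ while $ST$ has infinite rank.
\end{prop}

\begin{pf}
Let $\cK$ be an infinite-dimensional separable Hilbert space. Choose contractions $C_1,C_2,\ldots$ on $\cK$ such that every contraction is the weak operator limit of a subsequence. Put $\cH_1=\cH_3=\cH_4=\cK$ and $\cH_2=\ell^2(\cK)$. On $\cH=\cH_1\oplus\cH_2\oplus\cH_3\oplus\cH_4$, define
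\[
T=\begin{bmatrix}0&a&0&0\\0&D&b&0\\0&0&0&I\\0&0&0&0\end{bmatrix},\qquad
S=\begin{bmatrix}0&0&I&0\\0&0&0&0\\0&0&0&0\\0&0&0&0\end{bmatrix},
\]
where $D(y_n)_n=(4^{-n}y_n)_n$, $a(y_n)_n=\sum_n2^{-n}C_ny_n$ and $bx=(2^{-n}x)_n$. Then $TS=0$, and the $(1,4)$ entry of $ST$ is $I$. Let $\pi_i:\cH\to\cH_i$ be the coordinate maps, and let $T_0$ be the restriction of $T$ to $\ker\pi_4$.

The spectrum of $T_0$ is $\{0\}\cup\{4^{-n}:n\ge1\}$. Consider
\[
E_n=\lim_{z\to4^{-n}}(z-4^{-n})(zI-T_0)^{-1}.
\]
The $(1,3)$ entry of the resolvent is $z^{-2}a(zI-D)^{-1}b$, so the $(1,3)$ entry of $E_n$ is $4^nC_n$. All its other entries have norm at most $2^n$. Taking weak limits of $4^{-n}E_n$, and using Lemma~\ref{lem:resolvent} and \ref{sec:facts}(b), we see that every operator supported in the $(1,3)$ corner belongs to $\cA(T_0)$.

It follows that if $\cM_0$ is almost-invariant for $T_0$, then either $\cM_0\cap\cH_1$ has finite codimension in $\cH_1$, or $\pi_3\cM_0$ is finite-dimensional. Otherwise a partial isometry from $\overline{\pi_3\cM_0}$ onto $\cH_1\ominus(\cM_0\cap\cH_1)$, placed in that corner, would have infinite defect on $\cM_0$.

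Now let $\cM$ be almost-invariant for $T$, and put $\cM_0=\cM\cap\ker\pi_4$. Since $\pi_4T=0$, the operator $T$ maps a subspace of finite codimension in $\cM$ into $\cM_0$. In particular, $\cM_0$ is almost-invariant for $T_0$. If $\cM_0\cap\cH_1$ has finite codimension in $\cH_1=\ran S$, then $d(S,\cM)<\infty$. If $\pi_3\cM_0$ is finite-dimensional, then so is $\pi_4\cM=\pi_3T\cM$. In that case $\cM_0$ has finite codimension in $\cM$, and $S\cM$ is finite-dimensional. Hence $S\in\cA(T)$.
\end{pf}

\section{Almost reductive operators}

\subsection{}
We now take $S=T^*$. For a unitary operator $W$, let $\nu_W:\bbT\to\{0,1,\ldots,\infty\}$ be the multiplicity function of its absolutely continuous part, defined almost everywhere with respect to Lebesgue measure. By multiplicity theory, $W$ has a bilateral shift of infinite multiplicity as a direct summand if and only if $\nu_W=\infty$ almost everywhere.

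We begin with the estimate which supplies the examples. The classical facts about Cauchy transforms used in its proof may be found in~\cite{CMR}.

\begin{lem}\label{lem:bound}
Let $T=N\oplus A$, where $N$ is normal and $\sigma(N)$ has $s<\infty$ points. Suppose either that $A$ is selfadjoint and $m=0$, or that $A$ is unitary and $m$ is an integer with $\nu_A\le m$ on a set of positive measure. Then for every subspace $\cM$,
\[
d(T^*,\cM)\le(s+1)\bigl(d(T,\cM)+m\bigr).
\]
\end{lem}

\begin{pf}
Let $\Lambda=\bbR$ in the first case and $\Lambda=\bbT$ in the second. By moving eigenspaces of $N$ into $A$, we may assume that $\sigma(N)\cap\Lambda=\varnothing$. Let $k=d(T,\cM)<\infty$ and $R(z)=(zI-T)^{-1}$. We claim that
\begin{equation}\label{eq:res}
d(R(z),\cM)\le k+m\qquad\text{for all } z\notin\Lambda\cup\sigma(N).
\end{equation}
Lemma~\ref{lem:resolvent} gives the bound $k$, except when $A$ is unitary and $|z|<1$.

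For that case, let $n=k+m+1$, take $x_1,\ldots,x_n\in\cM$ and $y_1,\ldots,y_n\in\cM^\perp$, and put $\Phi(z)=[\langle R(z)x_i,y_j\rangle]$. Then
\[
\Phi(z)=\Phi_0(z)+\int_{\bbT}\frac{d\mu(\zeta)}{z-\zeta},
\]
where $\Phi_0$ is rational with no poles on $\bbT$, and $\mu$ is a matrix of spectral measures of $A$. By Smirnov's theorem, the entries of $\Phi$ are of bounded type on each side of $\bbT$, and so have radial limits almost everywhere. By Fatou's jump theorem, the inner and outer limits at almost every $\zeta$ differ by $\overline\zeta\mu'(\zeta)$, up to sign, where $\mu'$ is the density of $\mu$ with respect to normalised Lebesgue measure.

In the direct integral model of the absolutely continuous part of $A$, we have $\mu'(\zeta)=[\langle x_i(\zeta),y_j(\zeta)\rangle]$, so $\rank\mu'(\zeta)\le\nu_A(\zeta)$. The outer limits of $\Phi$ have rank at most $k$. Hence the inner limits have rank at most $k+m$ on a set of positive measure. The function $\det\Phi$ is of bounded type in the disc and has radial limit zero on that set, so it vanishes identically there. This proves~\eqref{eq:res}.

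For $\lambda\in\sigma(N)$, the eigenprojection of $T$ at $\lambda$ is $\lim_{z\to\lambda}(z-\lambda)R(z)$, and so has defect at most $k+m$ on $\cM$. Thus $d(f(N)\oplus0,\cM)\le s(k+m)$ for every function $f$ on $\sigma(N)$.

If $A$ is selfadjoint, the result follows from $T^*=T+\bigl((N^*-N)\oplus0\bigr)$. If $A$ is unitary, then for small $z\ne0$ the operator
\[
N^*\oplus(A-zI)^{-1}=-R(z)+\bigl((N^*+(zI-N)^{-1})\oplus0\bigr)
\]
has defect at most $(s+1)(k+m)$ on $\cM$, and it tends to $T^*$ as $z\to0$.
\end{pf}

In the following statement, any of the direct summands may be absent.

\begin{thm}\label{thm:reductive}
For $T\in\cB(\cH)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is almost reductive.
\item[(b)] $PT(I-P)$ has finite rank for every orthogonal projection $P$ such that $\rank\,(I-P)TP\le2$.
\item[(c)] There is a constant $C>0$ such that, for every orthogonal projection $P$,
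\[
\rank PT(I-P)\le C\bigl(1+\rank\,(I-P)TP\bigr).
\]
\item[(d)] $T\equiv N\oplus(\alpha A+\beta I)$ relative to an orthogonal decomposition of $\cH$, where $N$ is normal with finite spectrum, $\alpha,\beta\in\bbC$, $\alpha\ne0$, and either
\begin{enumerate}
\item[(i)] $A$ is selfadjoint; or
\item[(ii)] $A=W\oplus V$, where $W$ is unitary, $\nu_W$ is finite on a set of positive measure, and $V$ or $V^*$ is a unilateral shift of finite multiplicity.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{pf}
Clearly (c) implies (a), and (a) implies (b).

Assume (d). Property (c) is preserved by finite-rank perturbations and by invertible affine maps, and it passes to direct summands. In case (i), it follows at once from Lemma~\ref{lem:bound}. In case (ii), $V\oplus V^*\equiv U$ for a bilateral shift $U$ of finite multiplicity. Lemma~\ref{lem:bound} applies to $N\oplus(W\oplus U)$, for any normal $N$ with finite spectrum. Hence $N\oplus A\oplus V^*$ has property (c), and so does its summand $N\oplus A$. Thus (d) implies (c).

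It remains to prove that (b) implies (d).

\smallskip
\noindent\textsc{Step One}: removing eigenspaces.

By Theorem~\ref{thm:main}, $q(T)T^*\equiv p(T)$ for some $p$ and $q\ne0$. If $T$ is algebraic, we take $q$ to be its minimal polynomial and $p=0$. Let $\lambda_1,\ldots,\lambda_s$ be the distinct zeros of $q$, and put
\[
\cH_0=\{0\},\qquad\cH_j=\ker\,(T-\lambda_1I)\cdots(T-\lambda_jI)\quad(1\le j\le s).
\]
These subspaces are invariant for $T$, so by (b) their projections commute with $T$ modulo $\cF(\cH)$. Since $(T-\lambda_jI)\cH_j\subseteq\cH_{j-1}$, it follows that
\[
T\equiv N\oplus T_1\quad\text{on }\cH_s\oplus\cH_s^\perp,
\]
where $N$ acts as $\lambda_jI$ on $\cH_j\ominus\cH_{j-1}$.

Let $q_0(z)=\prod_j(z-\lambda_j)$. Then $q_0(T)\equiv0\oplus q_0(T_1)$, and $q_0(T)$ is injective on $\cH_s^\perp$. Hence $\ker q_0(T_1)$ is finite-dimensional, and therefore so is $\ker q(T_1)$.

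If $T$ is algebraic, then also $q(T_1)\equiv0$, so $\cH_s^\perp$ is finite-dimensional and (d) holds. From now on we assume that $T$, and hence $T_1$, is not algebraic.

\smallskip
\noindent\textsc{Step Two}: the rational function has degree one.

We have $q(T_1)T_1^*\equiv p(T_1)$. By Lemma~\ref{lem:cancel}, $T_1^*$ equals $r(\dot T_1)$ modulo the finite-rank operators, where $r=p/q$. This function is not constant, since $T_1$ is not algebraic. Write $r=p_1/q_1$ in lowest terms, and let $f^\#(z)=\overline{f(\overline z)}$. Taking adjoints in $q_1(T_1)T_1^*\equiv p_1(T_1)$ gives
\[
T_1\,q_1^\#(T_1^*)\equiv p_1^\#(T_1^*).
\]
By~\ref{sec:calculus}, $z\,q_1^\#(r(z))=p_1^\#(r(z))$. Thus $r^\#\circ r$ is the identity, and $r$ is a M\"obius transformation.

Suppose first that $r(z)=az+b$. Then $|a|=1$ and $\overline ab+\overline b=0$. Choose $\omega$ with $\omega^2=a$, and put $A_1=\omega T_1+\frac12\overline\omega bI$. The relation $T_1^*\equiv aT_1+bI$ becomes $A_1^*\equiv A_1$, so (i) holds with $A=\frac12(A_1+A_1^*)$.

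Otherwise $r(z)=\gamma+\kappa/(z-\beta)$ with $\kappa\ne0$. The equation $r^\#=r^{-1}$ gives $\gamma=\overline\beta$ and $\kappa\in\bbR$. Therefore
\[
(T_1-\beta I)^*(T_1-\beta I)\equiv\kappa I\equiv(T_1-\beta I)(T_1-\beta I)^* ,
\]
and $\kappa>0$ because $\cH_s^\perp$ is infinite-dimensional. Put $\alpha=\sqrt\kappa$ and $A_1=\alpha^{-1}(T_1-\beta I)$. Then $A_1$ is Fredholm and $|A_1|\equiv I$. By the polar decomposition, $A_1$ is a finite-rank perturbation of a partial isometry with finite-dimensional kernel and cokernel. Adding a partial isometry of maximal rank from this kernel to this cokernel, we obtain a Fredholm isometry or co-isometry $A\equiv A_1$. The Wold decomposition gives $A=W\oplus V$, with $W$ unitary and $V$ as in (ii).

\smallskip
\noindent\textsc{Step Three}: the multiplicity of $W$.

Write $T=\bigl(N\oplus(\alpha A+\beta I)\bigr)+F$ with $F$ of finite rank, and suppose that $\nu_W=\infty$ almost everywhere. Then $W$ has a reducing subspace $\cL$ on which it is a bilateral shift of infinite multiplicity. Let $\cL_1\subseteq\cL$ be the smallest reducing subspace of $W$ containing the projection of $\ran F^*$ onto $\cL$. Since $\cL_1$ is generated by finitely many vectors, $W$ has finite multiplicity on it. Hence $W$ is still a bilateral shift of infinite multiplicity on $\cL\ominus\cL_1$, and $F$ vanishes there.

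Identify this shift with multiplication by $z$ on $L^2(\bbT,\ell^2)$. The subspace $\cM=H^2(\bbT,\ell^2)$ is then invariant for $T$, while $d(T^*,\cM)=\infty$. This contradicts (b), and so (ii) holds.
\end{pf}

\begin{cor}
A compact operator $K\in\cB(\cH)$ is almost reductive if and only if $K\equiv\alpha A$ or $K\equiv\alpha(W-I)$, where $\alpha\in\bbC$, $A$ is selfadjoint and $W$ is unitary.
\end{cor}

\begin{pf}
We may assume that $K$ has infinite rank. If $K\equiv\alpha(W-I)$, then $W-I$ is compact, so $\nu_W=0$. Both forms therefore satisfy condition (d) of Theorem~\ref{thm:reductive}.

Conversely, if $K$ satisfies (d), then $N\equiv0$ and $A+(\beta/\alpha)I$ is compact. In case (i), $\beta/\alpha$ is real, and $K$ has the first form. In case (ii), $V$ is absent and $|\beta|=|\alpha|$. Then $K\equiv-\beta(W_1-I)$, where $W_1=I\oplus(-\alpha W/\beta)$ is unitary.
\end{pf}

\subsection{}
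Neither of the two notions of reductivity implies the other. The compact normal operator
\[
K=\operatorname{diag}(1/n)_{n\ge1}\oplus\operatorname{diag}(i/n)_{n\ge1}
\]
is orthogonally reductive by Wermer's theorem~\cite{Wer}. A relation $q(K)K^*\equiv p(K)$ would give both $zq(z)=p(z)$ and $-zq(z)=p(z)$, and hence $q=0$. By Theorem~\ref{thm:main}, $K$ is not almost reductive, which answers both parts of \cite[Question~4.4]{MRZ}.

In the other direction, the Volterra operator (whose real part has rank one) and the unilateral shift are almost reductive by Theorem~\ref{thm:reductive}, although none of their non-trivial invariant subspaces is reducing. The shift has index $-1$, so an almost reductive operator need not even be a compact perturbation of a normal operator.

\end{document}
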